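\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Spectral thresholds for excluded minors and the Colin de Verdi\`ere parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tait determined the graphs of largest spectral radius with Colin de Verdi\`ere parameter at most $m$, or with no $K_r$ minor, and gave a sharp bound for graphs with no $K_{s,t}$ minor, in each case for sufficiently large order $n$. We study how large $n$ must be. For $K_r$ minors the threshold is $(1+o(1))\,r(\log r/\log\log r)^2$. For the Colin de Verdi\`ere parameter it is $O(m(\log m/\log\log m)^2)$ but not $O(m)$, and for $K_{s,s}$ minors it is exponential in $s$. We also construct $n$-vertex graphs with $\mu(G)+\mu(\overline G)=o(n)$. These disprove the graph complement conjecture of Kotlov, Lov\'asz and Vempala and the edge bound proposed by Nevo, Tait and McCarty.
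\end{abstract}

\section{Introduction}

A graph $G$ has $H$ as a \emph{minor} if it contains disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ receive sets joined by an edge. We write $\lambda(G)$ for the spectral radius of the adjacency matrix, $\mu(G)$ for the Colin de Verdi\`ere parameter, and $\vee$ for the join.

Tait \cite{Tait} proved that, for $n$ sufficiently large, $\lambda$ is maximized by $K_{m-1}\vee P_{n-m+1}$ among $n$-vertex graphs with $\mu\le m$, and by $K_{r-2}\vee\overline K_{n-r+2}$ among those with no $K_r$ minor. He also bounded $\lambda$ for graphs with no $K_{s,t}$ minor, with equality exactly for the join of $K_{s-1}$ and disjoint copies of $K_t$.

Some condition on $n$ is needed. There are graphs with no $K_r$ minor and average degree of order $r\sqrt{\log r}$ \cite{BCE,Kostochka,Thomason84}. Since $\lambda(K_{r-2}\vee\overline K_{n-r+2})$ is about $\sqrt{rn}$, these graphs do better until $n$ has order $r\log r$. We show that the true threshold is larger, and we determine it asymptotically. Put
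\[
\ell(x)=\frac{\log x}{\log\log x}.
\]
We prove the following.

\begin{theorem}\label{CdV}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}[(a)]
\item If $m\ge3$ and $n\ge Cm\,\ell(m)^2$, then $K_{m-1}\vee P_{n-m+1}$ is the unique $n$-vertex graph of maximum spectral radius with $\mu\le m$.
\item For every large $m$ there is an $n\ge cm(\log\log m)^{2/3}$ for which this graph is not extremal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Kr}
Let $\eps>0$ and let $r$ be large in terms of $\eps$.
\begin{enumerate}[(a)]
\item If $n\ge(1+\eps)r\,\ell(r)^2$, then $K_{r-2}\vee\overline K_{n-r+2}$ is the unique $n$-vertex graph of maximum spectral radius with no $K_r$ minor.
\item If $r+2\le n\le(1-\eps)r\,\ell(r)^2$, then this graph is not extremal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Kst}
Let $2\le s\le t$, and let $\lambda_*$ be the larger root of
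\[
(x-s+2)(x-t+1)=(s-1)(n-s+1).
\]
\begin{enumerate}[(a)]
\item There is an absolute constant $C$ such that for $n\ge C^st^3$, every $n$-vertex graph $G$ with no $K_{s,t}$ minor has $\lambda(G)\le\lambda_*$. Equality holds if and only if $G$ is the join of $K_{s-1}$ and disjoint copies of $K_t$.
\item If $s$ is large and $t\le1.01^s$, then this inequality fails for $n=\lfloor1.03^s\rfloor$.
\end{enumerate}
\end{theorem}

Theorem \ref{CdV}(b) comes from a result about $\mu$ alone. Nevo \cite{Nevo} and Tait \cite{Tait} asked, and McCarty \cite{McCarty} conjectured, that $\mu(G)\le m\le n$ implies $e(G)\le mn-\binom{m+1}2$. Kotlov, Lov\'asz and Vempala \cite{KLV} conjectured that $\mu(G)+\mu(\overline G)\ge n-2$. Both statements fail by more than any constant factor.

\begin{theorem}\label{sublinear}
For every large $n$ there is an $n$-vertex graph $G$ such that $G$ and $\overline G$ each have at least $n^2/5$ edges and
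\[
\mu(G)+\mu(\overline G)=O\!\left(\frac{n}{(\log\log n)^{1/3}}\right).
\]
\end{theorem}

Tait's theorems have been extended in several ways. Zhai and Lin \cite{ZL} found the extremal $K_{s,t}$-minor-free graph in every residue class of $n$, and Zhai, Fang and Lin \cite{ZFL} treated general families of excluded minors. Both papers assume that $n$ is sufficiently large. The explicit ranges that we know of concern small parameters: Hong \cite{Hong} for $K_5$ minors, Nikiforov \cite{Nikiforov} for $K_{2,t}$ minors and $n>400t^6$, and Lin and Ning \cite{LN} and Liu, Ning and Wang \cite{LNW} for $m=2$ and $m=3$. The closest result to Theorem \ref{sublinear} is in a recent preprint of OpenAI \cite{OpenAI}. It gives graphs of independence number at most two with $\mu(G)+1<n/2$, and it also works with blow-ups and a simultaneous normalization of positive definite blocks.

Unlike Theorem \ref{Kr}, Theorems \ref{CdV} and \ref{Kst} leave gaps.

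\begin{problem}
Find the order of the threshold in Theorem \ref{CdV}, and the dependence on $t$ of the threshold in Theorem \ref{Kst}.
\end{problem}

\subsection{Notation, background, and outline}

We write $N_X(v)$ for the set of neighbors of $v$ in $X$ and $d_X(v)$ for their number. The numbers of edges inside $X$ and between $X$ and $Y$ are $e(X)$ and $e(X,Y)$. For a function $f$, let $f(X)=\sum_{v\in X}f(v)$. Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, and
\[
L=\log r,\qquad \omega=\log L,\qquad \ell=\ell(r)=L/\omega .
\]
When $r$ is present, $o(1)$ refers to $r\to\infty$ and is uniform in $n$ and in the graph. Implied constants may depend on $\eps$.

The parameter $\mu(G)$ is the largest corank of a symmetric matrix $M$ indexed by $V(G)$ that has negative entries on edges, zero entries on pairs of distinct nonadjacent vertices, exactly one negative eigenvalue, and the Strong Arnold Property. We will not need the last condition. We use the following known facts.

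\begin{enumerate}[(F1)]
\item Graphs with no $K_r$ minor are $D$-degenerate with $D=O(r\sqrt L)$ \cite{Kostochka,Thomason84}. Graphs with no $K_{s,t}$ minor are $D$-degenerate with $D=2^{s+2}t$ (Thomason; see \cite[Lemma 2.1]{ZFL}). A $D$-degenerate graph has an orientation with outdegrees at most $D$, so $e(X)\le D|X|$ for all $X$.
\item $\mu$ is minor-monotone, $\mu(K_{m+2})=\mu(K_m\vee\overline K_3)=m+1$, and $\mu(K_{m-1}\vee P_j)=m$ for $j\ge2$. Adding isolated vertices to a graph with an edge does not change $\mu$ \cite{HLS}.
\item If $H$ is $k$-connected, then gluing $H$-minor-free graphs along a clique of fewer than $k$ vertices creates no $H$ minor.
\item Suppose $V(G)$ is split into parts of sizes $n_1,n_2$ that induce average degrees $d_1,d_2$ and are joined by $e$ edges. Then $\lambda(G)$ is at least the larger root of $(x-d_1)(x-d_2)=e^2/(n_1n_2)$.
\end{enumerate}
We also use that $\lambda(G)\le\sqrt{2e(G)}$ and that $\lambda$ is subadditive over partitions of the edge set.

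Section \ref{structure} contains the results on minors. Theorems \ref{Kr} and \ref{Kst} are proved in Sections \ref{secKr} and \ref{secKst}, and Theorems \ref{CdV} and \ref{sublinear} in Section \ref{secCdV}.

\section{Structural results on excluded minors}\label{structure}

We start with a random contraction of the kind used by Norin and Postle \cite{NP}.

\begin{lemma}\label{link}
Let $A'\subseteq A$ and $Z$ be sets of vertices with $|A|\le r$ and $Z\cap A=\emptyset$. Suppose that every nonadjacent pair in $A$ meets $A'$ and has at least $3|A'|L$ common neighbors in $Z$. Then $A$ can be made a clique by contracting vertices of $Z$ into vertices of $A'$.
\end{lemma}

\begin{proof}
Each $z\in Z$ picks a vertex of $A'$ uniformly and independently, and is contracted into it if the two are adjacent. A given pair stays nonadjacent with probability at most $(1-1/|A'|)^{3|A'|L}\le r^{-3}$. There are fewer than $r^2$ pairs.
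\end{proof}

Given a set $K$, define the \emph{deficiency} of a vertex $u\notin K$ to be
\[
f(u)=r-2-d_K(u).
\]
If $K$ is a clique and there is no $K_r$ minor, then $f\ge0$. The next theorem says that each unit of deficiency allows about $\ell/2$ edges outside $K$, or about one edge to a small set $W$. Its proof uses a minor-minimal counterexample as in Mader \cite{Mader}, the merging of two vertices through a common neighbor as in \cite{NP}, and random branch sets as in Thomason \cite{Thomason01}.

\begin{theorem}\label{main}
Let $0<\eps\le1/10$ and $\beta=1-\eps$, and let $r$ be large in terms of $\eps$. Let $G$ have no $K_r$ minor, and let $K,U,W$ be disjoint sets of vertices, where $K$ is a clique. If $1\le k\le r$ is an integer and $f\le k$ on $U$, then
\[
\beta\Big(\frac2\ell\,e(U)+\sum_{u\in U}\min\{d_W(u),kL\}\Big)\le f(U)+10kL|W|.
\]
\end{theorem}

\begin{proof}
Put $\alpha=2\beta/\ell$, $P=K\cup W$, $d=d_U$ and $g(u)=f(u)-\beta\min\{d_W(u),kL\}$. A counterexample is one in which
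\[
\Phi=\alpha e(U)-g(U)-10kL|W|>0.
\]
Choose a counterexample that minimizes $|U|+|W|$, then $|U|$, and then $k$. Each operation below produces a minor in which $K$ is still a clique, $f\le k$ still holds on $U$, and $(|U|+|W|,|U|)$ is lexicographically smaller. So each of them must decrease $\Phi$.

\begin{claim}\label{c1}
Let $v\in U$ with $d(v)\le20kL$. Then any distinct $w\in N_W(v)$ and $w'\in N_P(v)$ have at least $8kL$ common neighbors in $U\setminus\{v\}$. Moreover $d_W(v)\le f(v)$.
\end{claim}

Let $j$ be the number of these common neighbors, and contract the path $wvw'$ into $w'$. This raises $g$ by at most $\beta$ at each common neighbor and does not raise it elsewhere. Hence $\Phi$ changes by at least $10kL+g(v)-\alpha d(v)-\beta j$. Since $g(v)\ge-kL$ and $\alpha d(v)\le kL$, we get $j\ge8kL$.

If $d_W(v)>f(v)$, choose $A'\subseteq N_W(v)$ of size $f(v)+1\le2k$. By Lemma \ref{link}, the $r-1$ vertices of $A'\cup N_K(v)$ can be made a clique without using $v$. Together with $v$ they give a $K_r$ minor.

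\begin{claim}\label{c2}
Every $v\in U$ has $d(v)\le20kL$ and $d_W(v)\le f(v)$.
\end{claim}

Let $S=\{u\in U:d_W(u)>f(u)\}$, and suppose that $v\in U$ has $d_S(v)\le2\ell k$. Moving $v$ from $U$ to $W$ lowers $g$ by $\beta$ at each neighbor of $v$ in $U\setminus S$. So $\Phi$ changes by at least $\beta(d(v)-2\ell k)-\alpha d(v)-11kL$. Thus $d(v)\le20kL$, and $v\notin S$ by Claim \ref{c1}.

If $S\neq\emptyset$, then $W\ne\emptyset$, so by minimality the theorem holds with $(S,\emptyset)$ in place of $(U,W)$. Then some $v\in S$ has $d_S(v)\le\ell k/\beta$, a contradiction. Hence $S=\emptyset$, and the claim follows.

\medskip
We now have $\eps f(u)\le g(u)=f(u)-\beta d_W(u)\le f(u)$ on $U$. As $\Phi>0$, there is an edge $uv$ in $U$. We cannot have $f(u)=f(v)=0$: if $N_K(u)=N_K(v)$ there would be a $K_r$, and otherwise contracting $uv$ would create one. So the minimality of $k$ gives $k=\max_Uf$.

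\begin{claim}\label{c3}
(i) If $f(v)=k$, then $N_U(v)$ is nonempty and induces minimum degree at least $\eps\ell k/3$. (ii) If $z\in U$ and $p\in N_P(z)$, then at most $40k\omega$ vertices of $N_U(z)$ are nonadjacent to $p$.
\end{claim}

Deleting $v$ shows that $\alpha d(v)>g(v)\ge\eps k$. If $u\in N_U(v)$ has $j$ neighbors in $N_U(v)$, then contracting $v$ into $u$ changes $\Phi$ by at least $g(v)-\alpha(1+j)$. This gives (i). If $j$ vertices of $N_U(z)$ are nonadjacent to $p$, then contracting $z$ into $p$ changes $\Phi$ by at least $\beta j-\alpha d(z)$. This and Claim \ref{c2} give (ii).

\medskip
For $\kappa>0$, call $Q\subseteq U$ \emph{$\kappa$-robust} if $|Q|\ge2$ and
\[
e(X,Y)\ge\kappa\min\{|X|,|Y|,\kappa\}\qquad\text{for every partition }Q=X\cup Y.
\]
Then $\kappa<|Q|$, and $Q$ induces minimum degree at least $\kappa$ when $\kappa\ge1$. Adding a vertex $z$ with $d_Q(z)\ge2\kappa$ preserves $\kappa$-robustness. Indeed, placing $z$ in $X$ raises the right side only if $|X|<\kappa$, and then by at most $\kappa$, while $z$ has at least $\kappa$ neighbors in $Y$. Let $N_0=\lceil\ell k/\beta\rceil$.

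\begin{claim}\label{c4}
There are a $\kappa$-robust set $Q$ of size $N\le N_0$, with $\kappa\ge N_0\ell^{-o(1)}$, and a vertex $u^*\in Q$ with $g(u^*)\le(\beta+o(1))N/\ell$.
\end{claim}

If $f(v)=k$, then $N_U(v)$ has edge density $\Omega(1/\omega)$ by Claims \ref{c2} and \ref{c3}. By averaging, some $\lfloor\eps\ell k/3\rfloor$ of its vertices span $\Omega(N_0^2/\omega)$ edges. Among the nonempty subsets $S$ of these vertices, choose one maximizing $\varphi=e(S)/|S|^{3/2}$. Then $\varphi=\Omega(\sqrt{N_0}/\omega)$ and $|S|\ge\varphi^2$. For any partition $S=X\cup Y$,
\[
e(X,Y)\ge\varphi\big(|S|^{3/2}-|X|^{3/2}-|Y|^{3/2}\big)\ge\frac{\varphi|X||Y|}{\sqrt{|S|}}\ge\frac{\varphi^2}2\min\{|X|,|Y|\}.
\]
So $S$ is $(N_0/\omega^3)$-robust.

Let $a=\sqrt\omega$. Among all pairs $(Q,\kappa)$ in which $Q$ is $\kappa$-robust and $N=|Q|\le N_0$, choose one maximizing $\kappa N^a$. Comparison with $S$ gives $N\ge N_0/\omega^3$ and $\kappa\ge N_0\omega^{-3-3a}=N_0\ell^{-o(1)}$.

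Let $J$ be the set of $z\in U\setminus Q$ with $d_Q(z)\ge2\kappa/\omega^6$. Adding any subset of $J$ to $Q$ gives a $(\kappa/\omega^6)$-robust set. Hence
\[
\min\{N+|J|,N_0\}\le\omega^{6/a}N=(1+o(1))N.
\]
If $N+|J|\ge N_0$, then any $u^*\in Q$ will do, since $g\le k\le\beta N_0/\ell$. So assume $|J|=o(N)$.

Put each vertex of $Q$ into a set $Z$ independently with probability $1/\omega$. Since $\kappa/\omega\ge\sqrt{N_0}$, the Chernoff and Markov inequalities give an outcome in which $Z\ne Q$, $g(Z)\le2g(Q)/\omega$, and every vertex of $Q$ has at least $\kappa/(2\omega)$ neighbors in $Z$. Fix such a $Z$. Contract each vertex of $Q\setminus Z$ into a neighbor in $Z$, chosen uniformly and independently.

Two given vertices of $Q$ are merged with probability at most $2\omega/\kappa$. Also, every vertex of $Q$ has degree at most $20kL\le20N\omega^4$ in $U$. So the expected number of edges lost between $Q$ and $U\setminus(Q\cup J)$ is at most
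\[
\frac{2\omega}\kappa\sum_{z\in U\setminus(Q\cup J)}\binom{d_Q(z)}2\le\frac{2\omega}{\kappa}\cdot\frac\kappa{\omega^6}\cdot20N^2\omega^4=o(N^2).
\]
At most $N^2/2+N|J|$ other edges are lost. Thus in some outcome $e(U)$ drops by at most $(1/2+o(1))N^2$, while $g(U)$ drops by at least $g(Q)-g(Z)$. As $\Phi$ decreases, $g(Q)\le(\beta+o(1))N^2/\ell$, which proves the claim.

\medskip
Let $A=N_P(u^*)$ and $h=\lfloor g(u^*)\rfloor+2$. Since $|A|=r-2-f(u^*)+d_W(u^*)$, we have $r-h\le|A|\le r-2$.

\begin{claim}\label{c5}
$Q$ contains $h$ disjoint connected sets that are pairwise joined by edges, each of which contains a neighbor of every vertex of $A$.
\end{claim}

Let $\sigma=40k\omega$ and $\rho=\sigma/\kappa$, so that $1/\ell\le\rho\le\ell^{-1+o(1)}$. For $p\in A$, let $X_p$ be the set of non-neighbors of $p$ in $Q$. Claim \ref{c3}(ii), applied to $u^*$, gives $|Q\setminus X_p|\ge\kappa-\sigma\ge\kappa/2$. Applied to all of $Q\setminus X_p$, it gives
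\[
\kappa\min\{|X_p|,\kappa/2\}\le e(X_p,Q\setminus X_p)\le\sigma N<\kappa^2/2.
\]
Hence $|X_p|\le\rho N$.

Let $q=\lfloor(1+\eps)\ell\rfloor$ if $N\ge\omega\ell$, and $q=\lfloor\sqrt\ell\rfloor$ otherwise. Let $b=\lfloor N/q\rfloor$. In both cases $q=o(N)$, $b\le2r$ and $h\le(1-\eps^2+o(1))b$. Order $Q$ uniformly at random and cut off $b$ consecutive blocks of length $q$. The first $q_1=\lceil\ell^{1/4}\rceil$ vertices of a block are its \emph{head}, and the other $q_2$ are its \emph{tail}.

For a given block, let $S$ initially consist of its first vertex. Examine the rest of the head in order, adding a vertex to $S$ whenever it has a neighbor in $S$. At each stage, let $Y$ be the set of vertices of $Q\setminus S$ with no neighbor in $S$. Since $|Q\setminus Y|\ge\kappa$, we have $e(Q\setminus Y,Y)\ge\kappa^2|Y|/N$. At most $q_1|Y|$ of these edges have their end in $Q\setminus Y$ already examined. So each step decreases $|Y|$ in expectation by at least
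\[
(\kappa^2/N-q_1)|Y|/N\ge\ell^{-o(1)}|Y|.
\]
At the end, $\mathbb E|Y|\le N\exp(-\ell^{1/4-o(1)})$. Therefore, with probability $1-o(1)$, we have $|Y|\le N/\ell^2$ and the tail avoids $Y$. Call such a block \emph{good}. In a good block, $S$ together with the tail is connected.

The tail of a block lies inside a given $X_p$ with probability at most $\rho^{q_2}$. Conditional on the contents of another block, which is good, the tail lies inside that block's set $Y$ with probability at most $(2/\ell^2)^{q_2}\le\rho^{q_2}$. If $N\ge\omega\ell$, then $\rho^{q_2}=r^{-1-\eps+o(1)}$. If $N<\omega\ell$, both events are impossible, since $\rho N<q_2$.

Discard every block that is not good or for which one of these at most $3r$ events occurs. Each block is discarded with probability $o(1)$, so in some outcome at least $h$ blocks remain. Their connected sets prove the claim.

\medskip
Finally, $|N_W(u^*)|\le k$ and $|Q|\le kL$. By Claim \ref{c1} and Lemma \ref{link}, we can make $A$ a clique using only vertices of $U\setminus Q$. Together with the sets of Claim \ref{c5}, this gives a $K_r$ minor, a contradiction.
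\end{proof}

In our applications $K$ is not known to be a clique.

\begin{corollary}\label{cor}
Let $G$ have no $K_r$ minor. Let $K$ be a set of at most $r$ vertices, any two of which have at least $rL^{3/2}$ common neighbors outside $K$. Then $f\ge0$. If $U,W\subseteq V(G)\setminus K$ are disjoint, $k$ is an integer with $rL^{-1/4}\le k\le r$, and $f\le k$ on $U$, then
\[
\frac2\ell\,e(U)+e(U,W)\le(1+o(1))f(U)+11kL|W|.
\]
\end{corollary}

\begin{proof}
Lemma \ref{link} gives $f\ge0$. Take the orientation from (F1) and delete the at most $D|W|=o(kL)|W|$ edges directed from $W$ to $U$. Now $d_W\le D\le kL$ on $U$.

Put each vertex outside $K$ into $Z$ independently with probability $L^{-1/4}$. With probability $1-o(1)$, every pair in $K$ has at least $3rL$ common neighbors in $Z$, and each given edge avoids $Z$ with probability $1-o(1)$. So we can choose such a $Z$ whose removal reduces $\frac2\ell e(U)+e(U,W)$ by only a factor $1-o(1)$. Make $K$ a clique by Lemma \ref{link}, which does not increase $f$. Apply Theorem \ref{main} to $U\setminus Z$ and $W\setminus Z$, with $\eps$ tending to $0$ slowly.
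\end{proof}

For $K_{s,t}$ minors we need a variant of a bipartite bound of Thomason \cite{Thomason07} in which the constant is only exponential in $s$.

\begin{lemma}\label{count}
If $G$ has no $K_{s,t}$ minor and $A\subseteq V(G)$, then at most $2^{O(s)}t|A|$ vertices outside $A$ have $s$ or more neighbors in $A$.
\end{lemma}

\begin{proof}
Let $h(a)$ be the largest possible number of such vertices when $|A|\le a$. As there is no $K_{s,t}$ subgraph, $h(a)\le2^at$. We claim that if $aj>s^2$, then
\begin{equation}\label{rec}
h(a)\le\max\Big\{h(a-1)+h(j),\ \frac{h(a-1)}{1-s^2/(aj)}\Big\}.
\end{equation}
Let $|A|=a$ and let $B$ be the set being counted. We may assume that each vertex of $B$ has exactly $s$ neighbors in $A$. Call two vertices of $A$ \emph{linked} if they have a common neighbor in $B$. If some $x\in A$ is linked to fewer than $j$ others, then $d_B(x)\le h(j)$, and so $|B|\le h(a-1)+h(j)$. Otherwise there are at least $aj/2$ linked pairs, and one of them has at most $s^2|B|/(aj)$ common neighbors in $B$. Merging this pair through one common neighbor, and deleting the other common neighbors, proves \eqref{rec}.

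For $b\ge2s$, apply \eqref{rec} with $j=b$ and $a=b+1,\dots,2b$. This gives $h(2b)\le(b+1)e^{2s^2/b}h(b)$. Doubling repeatedly from $b=2s$, we get
\[
h(s^2)\le s^{O(\log s)}e^{2s}4^st=2^{O(s)}t.
\]
Finally, \eqref{rec} with $j=s^2$ gives $h(a)\le a\,h(s^2)$ by induction on $a$.
\end{proof}

\section{Excluding a complete minor}\label{secKr}

The proof of Theorem \ref{Kr}(a) has three steps.
\begin{enumerate}
\item We find a set $K$ of vertices of very large degree such that $G-K$ has negligible spectral radius (Lemma \ref{stability}).
\item We bound the degrees in $G-K$ in terms of the total deficiency (Lemma \ref{degrees}).
\item We show that the edges of $G-K$ add less to $\lambda$ than the deficiency takes away.
\end{enumerate}
We begin with two general lemmas, which are also used in later sections. The first part of the first is due to Hayes \cite{Hayes}.

\begin{lemma}\label{norms}
(i) A $D$-degenerate graph of maximum degree $\Delta$ has spectral radius at most $2\sqrt{D\Delta}$.

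(ii) Let $M$ be a $0/1$ matrix with column sums $c_i$, and let $c_{uv}$ be the inner product of rows $u$ and $v$. Then
\[
\|M\|^2\le\sum_ic_i,\qquad\|M\|^4\le\sum_{u,v}c_{uv}^2,\qquad\sum_{u,v}c_{uv}=\sum_ic_i^2.
\]
In particular, if every row has at most $\gamma$ ones, then $\|M\|^4\le\gamma\sum_ic_i^2$.
\end{lemma}

\begin{proof}
For (i), the adjacency matrix is $B+B^T$, where $B$ is nonnegative with row sums at most $D$ and column sums at most $\Delta$. So $\|B\|^2\le D\Delta$. For (ii), bound the operator norms of $M$ and $MM^T$ by their Frobenius norms, and count in two ways.
\end{proof}

\begin{lemma}\label{resolvent}
Let $K\subseteq V(G)$, let $H=G-K$ have $N$ vertices, and let $M$ be the $N\times|K|$ adjacency matrix between $H$ and $K$. Suppose that every row of $M$ has at most $\gamma$ ones. Let $\tau\ge0$ and $z_u=\max\{d_H(u)-\tau,0\}$ for $u\in V(H)$. If $\lambda=\lambda(G)>\max\{\tau,\lambda(H)\}$, then
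\[
\lambda-\lambda(G[K])\le\frac{\gamma N}{\lambda-\tau}-\frac{\gamma N-\|M\|^2}\lambda+\frac\gamma{(\lambda-\tau)^2}\Big(\sum_uz_u+\frac{\sum_uz_u^2}{\lambda-\lambda(H)}\Big).
\]
\end{lemma}

\begin{proof}
Let $A_H$ be the adjacency matrix of $H$, and let $Y=(\lambda I-A_H)^{-1}=\sum_{j\ge0}A_H^j/\lambda^{j+1}$. Take a nonnegative eigenvector $x$ of $G$ for $\lambda$. Its restriction $x_K$ is nonzero since $\lambda>\lambda(H)$, so we may assume $\|x_K\|=1$. Put $y=Mx_K$. Then $0\le y_u\le\sqrt\gamma$, and the restriction of $x$ to $H$ is $Yy$. As $Y-I/\lambda$ is entrywise nonnegative,
\[
\lambda-\lambda(G[K])\le y^TYy\le\frac{\|M\|^2}\lambda+\gamma\Big(\one^TY\one-\frac N\lambda\Big).
\]
From $(\lambda I-A_H)\one\ge(\lambda-\tau)\one-z$ we obtain $Y\one\le(\one+Yz)/(\lambda-\tau)$ entrywise. Using this twice,
\[
\one^TY\one\le\frac{N+z^TY\one}{\lambda-\tau}\le\frac N{\lambda-\tau}+\frac{z^T\one+z^TYz}{(\lambda-\tau)^2}.
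\]
Finally, $\|Y\|=1/(\lambda-\lambda(H))$.
\end{proof}

In the next two lemmas, $r$ is large, $n\ge r\ell^2$, and $G$ is an $n$-vertex graph with no $K_r$ minor whose spectral radius satisfies $\lambda^2\ge(r-3)(n-r)$. Let $K$ be the set of vertices of degree at least $0.6n$, and let $H$, $N$ and $M$ be as in Lemma \ref{resolvent}.

\begin{lemma}\label{stability}
We have $|K|\le r-1$, and Corollary \ref{cor} applies to $K$. Moreover, $\lambda=(1+o(1))\sqrt{rn}$ and $\lambda(H)=o(\lambda)$.
\end{lemma}

\begin{proof}
Any two vertices of $K$ have at least $0.2n\ge rL^{3/2}+r$ common neighbors. The first sentence follows from this and Lemma \ref{link}.

Let $A$ be the set of vertices of degree at least $nL^{-2/3}$, and let $E$ be the sum of their degrees. Then $rL|A|=o(E)$, and so $e(A)=o(E)$ by (F1). Corollary \ref{cor}, with the empty set in place of $K$ and with $k=r$, gives
\[
e(U,A)\le(1+o(1))r|U|+o(E)\qquad\text{for all }U\subseteq V(G)\setminus A.
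\]
Taking $U=V(G)\setminus A$ shows that $E\le(1+o(1))rn$. Now take $U$ to be the set of vertices outside $A$ with more than $r$ neighbors in $A$. We find that $E(G)$ splits into three parts: the edges of $G-A$, a set of $o(rn)$ edges, and a bipartite graph $G'$ between $A$ and its complement in which every vertex outside $A$ has degree at most $r$.

By Lemma \ref{norms}(i), the first two parts have spectral radius $o(\sqrt{rn})$. Since $\lambda(G')\le\sqrt{rn}$, both $\lambda$ and $\lambda(G')$ are $(1+o(1))\sqrt{rn}$. Let $c_i$ be the degree of $i\in A$ in $G'$. Then $\sum c_i\le rn$, and Lemma \ref{norms}(ii) gives $\sum c_i^2\ge(1-o(1))rn^2$. Hence $\sum c_i(n-c_i)=o(rn^2)$, so only $o(rn)$ edges of $G'$ avoid $K$. Therefore $\lambda(H)=o(\sqrt{rn})$.
\end{proof}

For $X\subseteq V(H)$, define
\[
\Gamma(X)=\sqrt{\frac rn}\sum_{u\in X}d_X(u)+\frac1n\sum_{u\in X}d_X(u)^2 .
\]

\begin{lemma}\label{degrees}
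Let $X\subseteq V(H)$ and $\ell\sqrt{r/n}\le\theta\le1$, and let $X_\theta=\{u\in X:d_X(u)>\theta n\}$. Then
\[
\sum_{u\in X_\theta}d_X(u)\le(1+o(1))f(X)\quad\text{and}\quad\Gamma(X)\le(\theta+o(1))f(X)+\frac1n\sum_{u\in X_\theta}d_X(u)^2 .
\]
\end{lemma}

\begin{proof}
Write $d=d_X$. Let $W=\{u\in X:d(u)\ge rL^{1.1}\}$, which contains $X_\theta$, and let $E=d(W)$. Both $rL|W|$ and $e(W)$ are $o(E)$, and $d(X)\le2e(X\setminus W)+2E$. So Corollary \ref{cor}, with $U=X\setminus W$ and $k=r$, gives
\begin{equation}\label{heavy}
d(X)/\ell+E\le(1+o(1))f(X).
\end{equation}
This proves the first inequality. It also bounds by $(\theta+o(1))f(X)$ the first sum in $\Gamma(X)$ together with the terms of the second sum that come from $W\setminus X_\theta$. It remains to show that $\sum_{u\in X\setminus W}d(u)^2=o(n)f(X)$.

By \eqref{heavy}, the vertices with $d(u)\le rL^{0.9}$ contribute at most $2rL^{0.9}\ell f(X)=o(n)f(X)$. Let $W'$ be the set of the other vertices of $X\setminus W$, and let $E'=d(W')$. Put $k=\lceil rL^{-1/4}\rceil$, $B=\{u\in X:f(u)>k\}$ and $U=X\setminus(W'\cup B)$. Then $|B|\le f(X)/k$ and $|W'|\le E'/(rL^{0.9})$. By (F1) and Corollary \ref{cor},
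\begin{align*}
E'\le2e(W'\cup B)+e(U,W')&\le2D(|W'|+|B|)+2f(X)+11kL|W'|\\
&=O(L^{3/4})f(X)+o(E').
\end{align*}
So $W'$ contributes at most $rL^{1.1}E'=O(rL^{1.85})f(X)=o(n)f(X)$.
\end{proof}

Put $F=f(V(H))$. Lemmas \ref{norms}, \ref{resolvent} and \ref{stability}, with $\tau=0$ and $\gamma=r-2$, give
\begin{equation}\label{master}
\lambda(\lambda-|K|+1)\le\|M\|^2+(1+o(1))\Gamma(V(H)),\qquad\|M\|^2\le(r-2)N-F.
\end{equation}
Each column sum of $M$ has the form $c_i=(1-\eps_i)N$ with $0\le\eps_i\le1/2$. As $(1-\eps_i)^2\le1-\frac32\eps_i$,
\begin{equation}\label{columns}
\frac1{N^2}\sum_ic_i^2\le|K|-\frac32\Big(|K|-\frac1N\sum_ic_i\Big).
\end{equation}

For the rest of this section, let $\gamma=r-2$ and $\lambda_0=\lambda(K_\gamma\vee\overline K_{n-\gamma})$, so that
\[
\lambda_0(\lambda_0-\gamma+1)=\gamma(n-\gamma).
\]

\begin{proof}[Proof of Theorem \ref{Kr}(a)]
Suppose that $G$ has no $K_r$ minor and $\lambda\ge\lambda_0$. Apply Lemma \ref{degrees} with $X=V(H)$ and $\theta=\max\{0.6,(1+\eps)^{-1/2}\}$, for which $X_\theta=\emptyset$. For a fixed $\theta'\in(\theta,1)$, \eqref{master} gives
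\begin{equation}\label{final}
\gamma N+(\lambda-\gamma)(\gamma-|K|)\le\lambda(\lambda-|K|+1)\le\|M\|^2+\theta'F .
\end{equation}
Suppose $|K|=\gamma+1$. Since $\sum c_i\le\gamma N$, Lemma \ref{norms} and \eqref{columns} give $\|M\|^4\le\gamma(\gamma-\frac12)N^2$, and so $\|M\|^2\le(\gamma-\frac14)N$. Using also $F\le\gamma N-\|M\|^2$, the right side of \eqref{final} is at most $\gamma N-(1-\theta')N/4$. This is impossible, because $\lambda=o(N)$.

So $|K|\le\gamma$. The right side of \eqref{final} is at most $\gamma N-(1-\theta')F$, and $\lambda>\gamma$. Hence $|K|=\gamma$ and $F=0$. By Lemma \ref{degrees}, $H$ has no edges. Thus $G$ is a subgraph of $K_\gamma\vee\overline K_{n-\gamma}$, and $\lambda\ge\lambda_0$ forces equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kr}(b)]
First let $n\le1.3r$, and put $b=n-\gamma\ge4$. Delete a matching of size $j=2b-3$ from $K_n$. The singleton branch sets of a complete minor form a clique, so there are at most $n-j$ of them, and the minor has order at most $n-j/2<r$. The average degree $x=n-1-(4b-6)/n$ satisfies
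\[
x(x-\gamma+1)-\gamma b\ge(b-2)(b-3)-\frac{(4b-6)(b-1)}n>0
\]
when $n>15$. So the spectral radius exceeds $\lambda_0$.

Now let $n>1.3r$. We may assume $\eps<1$. Put
\[
\eta=\eps/4,\quad q=(1-\eta)\ell,\quad d=\lfloor r/4\rfloor,\quad j=\lceil r^{1-\eta/2}\rceil,\quad k=\lceil d/q\rceil+j.
\]
Take disjoint cliques $K$ and $Q$ of sizes $\gamma-k$ and $d$. Join each pair in $K\times Q$ independently with probability $1-1/L$.

Given a set of at most $q$ vertices of $Q$, a vertex of $K$ has no neighbor in it with probability at least $L^{-q}=r^{\eta-1}$. Consider the event that some $K'\subseteq K$ with $|K'|\ge r/2$ is dominated by each of $j$ disjoint such sets. Its probability is at most
\[
2^rr^{qj}\exp(-jr^\eta/2)=o(1).
\]
Fix an outcome $G_0$ in which this event fails and at most $2|K|d/L$ pairs are unjoined.

Suppose $G_0$ has a $K_r$ minor. As $G_0$ has at most $r+d$ vertices, at least $r-d$ branch sets are singletons, and at least $r-2d\ge r/2$ of these lie in $K$. Every branch set inside $Q$ dominates them. So there are at most $d/q+j\le k$ branch sets inside $Q$, and at most $\gamma$ in all, a contradiction.

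Let $N=n-|K|$. Form $G$ by gluing $\lfloor N/d\rfloor$ copies of $G_0$ along $K$ and joining each leftover vertex to all of $K$. By (F3), $G$ has no $K_r$ minor. The average degree $\bar d$ of $G-K$ is at least $(d-1)/2$, and it is $(1-o(1))d$ if $n\ge rL$. By (F4), it suffices to show that
\[
(\lambda_0-|K|+1)(\lambda_0-\bar d)<(1-4/L)|K|N.
\]
Divide both sides by $\lambda_0(\lambda_0-\gamma+1)=\gamma(n-\gamma)$. Since $\lambda_0\ge1.1\gamma$ and $k=o(\bar d)$, the left side becomes at most $1-(1-o(1))\bar d/\lambda_0$. The right side becomes at least $1-4/L-k/\gamma=1-(1+o(1))d/(q\gamma)$. So it is enough that $\lambda_0/\gamma$ be smaller than $q\bar d/d$ by a fixed factor.

We have $\lambda_0/\gamma\le1+\sqrt{n/\gamma}$. For $n\le rL$ this is $o(q)$. For $rL\le n\le(1-\eps)r\ell^2$ it is at most $(1-\eps/2+o(1))\ell$, whereas $q\bar d/d=(1-\eps/4-o(1))\ell$.
\end{proof}

\section{Excluding a complete bipartite minor}\label{secKst}

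\begin{proof}[Proof of Theorem \ref{Kst}(a)]
Put $\gamma=s-1$ and $\delta=(t^3/n)^{1/4}\le C^{-s/4}$. Write $x\lesssim y$ for $x\le2^{O(s)}y$. By taking $C$ large, we can make any quantity that is $\lesssim\delta$ as small as we wish. Suppose that $G$ has no $K_{s,t}$ minor and that $\lambda=\lambda(G)\ge\lambda_*$. Then $\lambda^2\ge\gamma(n-\gamma)$ and $t\lesssim\delta^2\lambda$.

Let $A$ be the set of vertices of degree at least $\delta^2n/t=t^2/\delta^2$, and let $E$ be the sum of their degrees. Let $B$ be the set of vertices outside $A$ with at least $s$ neighbors in $A$. By Lemma \ref{count} and (F1),
\[
e(A\cup B)\lesssim t^2|A|\le\delta^2E.
\]
Since $E\le\gamma n+2e(A\cup B)$, we get $E\le2\gamma n$ and $e(A\cup B)\lesssim\delta^2n$. Also $\lambda(G-A)\lesssim\delta\sqrt n$ by Lemma \ref{norms}(i).

Hence the bipartite graph $G'$ between $A$ and $V(G)\setminus(A\cup B)$ satisfies $\lambda-\lambda(G')\lesssim\delta\sqrt n$. Let $p_in$ be the degree of $i\in A$ in $G'$. Then $\sum p_i\le\gamma$, and Lemma \ref{norms}(ii) gives $\gamma-\sum p_i^2\lesssim\delta$. It follows that $\gamma-\sum p_i\lesssim\delta$ and $\sum p_i(1-p_i)\lesssim\delta$. So $K=\{i:p_i\ge1/2\}$ has exactly $\gamma$ elements, and
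\[
\sum_{i\in K}(1-p_i)+\sum_{i\in A\setminus K}p_i\lesssim\delta.
\]
Let $H=G-K$, let $T$ be the common neighborhood of $K$, and let $R=V(H)\setminus T$. We have shown that $\lambda(H)^2\lesssim\delta n$.

No vertex of $H$ has $t$ neighbors in $T$, since this would give a $K_{s,t}$. So in Lemma \ref{resolvent} with $\tau=t-1$ we have $z_u\le d_R(u)$. Therefore
\[
\sum_uz_u\le2e(R)+(t-1)|R|\lesssim t|R|,\qquad\sum_uz_u^2\le\|A_H\one_R\|^2\le\lambda(H)^2|R|\lesssim\delta n|R|,
\]
where $\one_R$ is the indicator vector of $R$. The last term in that lemma is thus $\lesssim\delta|R|/\lambda$. As $\gamma N-\|M\|^2\ge|R|$, we obtain
\[
\lambda-s+2\le\lambda-\lambda(G[K])\le\frac{(s-1)(n-s+1)}{\lambda-t+1}-\frac{|R|}{2\lambda}.
\]
Hence $\lambda=\lambda_*$, $R=\emptyset$ and $K$ is a clique.

So $G=K_{s-1}\vee H$, where $H$ has maximum degree at most $t-1$. By the Perron--Frobenius theorem, such a join has spectral radius $\lambda_*$ exactly when $H$ is $(t-1)$-regular. Gluing many copies of $G$ along $K$ gives, by (F3), arbitrarily large $K_{s,t}$-minor-free graphs that attain the bound. Tait's description of equality for large order \cite{Tait} then shows that every component of $H$ is $K_t$.
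\end{proof}

\begin{proof}[Proof of Theorem \ref{Kst}(b)]
Let $G$ be a random bipartite graph on $n=\lfloor1.03^s\rfloor$ vertices, with one part $A$ of size $\lfloor5s/4\rfloor$ and edge probability $0.95$. Put $h=\lceil3s/4\rceil$. The expected number of copies of $K_{h,h}$ is at most $(4n\cdot0.95^h)^h=o(1)$. So we can fix an outcome with no $K_{h,h}$ and with at least $0.94|A|(n-|A|)$ edges. By (F4),
\[
\lambda(G)\ge1.04\sqrt{sn}>s+t+\sqrt{sn}\ge\lambda_*.
\]

Suppose that $G$ has a $K_{s,s}$ minor. At least $h$ branch sets miss $A$. They are pairwise nonadjacent single vertices, so they lie on the same side. The $s$ branch sets on the other side all meet $A$, and at least $h$ of them meet it in exactly one vertex. This gives a $K_{h,h}$, a contradiction. Hence $G$ has no $K_{s,t}$ minor.
\end{proof}

\section{Bounded Colin de Verdi\`ere parameter}\label{secCdV}

\begin{proof}[Proof of Theorem \ref{CdV}(a)]
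By Tait's theorem we may assume that $m$ is large. Let $r=m+2$ and $n\ge10^4r\ell^2$. Suppose that $\mu(G)\le m$ and $\lambda=\lambda(G)\ge\lambda(K_{m-1}\vee P_{n-m+1})$. By (F2), $G$ has neither $K_r$ nor $K_m\vee\overline K_3$ as a minor. Also $\lambda(\lambda-m+2)\ge(m-1)(n-m+1)$.

So Lemmas \ref{stability} and \ref{degrees} apply. We use the notation of Section \ref{secKr}, with $f(u)=m-d_K(u)$ and $\Gamma=\Gamma(V(H))$. Since $|K|\le m+1$ and $\lambda=o(n)$, \eqref{master} gives
\begin{equation}\label{cdv1}
(m-1)N-o(n)\le\|M\|^2+(1+o(1))\Gamma\le mN-F+(1+o(1))\Gamma .
\end{equation}
Lemma \ref{degrees} with $\theta=0.6$ now shows that $F$ and $\Gamma$ are $O(n)$. Let $W=\{u\in V(H):d_H(u)>0.01n\}$ and $E=\sum_{u\in W}d_H(u)$. The same lemma with $\theta=0.01$ gives $|W|=O(1)$ and
\begin{equation}\label{cdv2}
\Gamma\le0.01F+0.6E+o(n).
\end{equation}

\begin{claim}\label{few}
Only $o(n)$ vertices have $m$ or more neighbors in $P=K\cup W$.
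\end{claim}

Otherwise, let $U$ be a set of $\Omega(n)$ such vertices outside $P$. Each of them has $O(1)$ non-neighbors in $P$. As long as some $p\in P$ is nonadjacent to more than a third of $U$ but not to all of $U$, replace $U$ by the non-neighbors of $p$ in $U$. This happens $O(1)$ times, so we still have $|U|=\Omega(n)$.

Let $P'$ be the set of vertices of $P$ with a neighbor in $U$. Any two of them have at least $|U|/3$ common neighbors in $U$. By Lemma \ref{link}, $|P'|\le m+1$, and we can make $P'$ a clique while leaving $m+2$ vertices of $U$ unused. If $|P'|=m$, then three unused vertices complete a $K_m\vee\overline K_3$. If $|P'|=m+1$, then two unused vertices have $m$ common neighbors in $P'$, and with the last vertex of $P'$ they again complete a $K_m\vee\overline K_3$. This proves the claim.

\medskip
Since $|P|\le m+O(1)$, Claim \ref{few} gives
\[
mN-F+E=\sum_{u\in V(H)}d_P(u)\le(m-1)N+o(n),
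\]
that is, $E\le F-N+o(n)$. By \eqref{cdv1} and \eqref{cdv2}, $F-N\le0.01F+0.6(F-N)+o(n)$. It follows that $F-N$, $E$ and $\Gamma$ are all at most $0.03n$. In particular, $H$ has maximum degree at most $0.03n$. Also $|K|\ge m-1$, because $F\ge(m-|K|)N$.

Suppose $|K|\ge m$. By Claim \ref{few}, all but $o(n)$ rows of $M$ have at most $m-1$ ones, and the others have $m$. Lemma \ref{norms}(ii) and \eqref{columns} give
\[
\|M\|^4\le(m-1)\sum_ic_i^2+o(mn^2)\le(m-1)\big(m-\tfrac32+o(1)\big)N^2 .
\]
So $\|M\|^2\le(m-\frac54+o(1))N$, contrary to \eqref{cdv1}. Hence $|K|=m-1$.

Let $T$ be the common neighborhood of $K$, let $R=V(H)\setminus T$, and let $F'=F-N$. Then $|R|\le F'\le0.03n$ and $f(R)\le2F'$. Contracting any matching of $K$ into $T$ makes $K$ a clique. As there is no $K_m\vee\overline K_3$ minor, we get $d_T\le2$ on $T$ and $d_T\le3$ on $R$.

Apply Lemma \ref{resolvent} with $\gamma=m-1$ and $\tau=2$. We have $z_u\le d_R(u)$ on $T$, $z_u\le d_R(u)+1$ on $R$, and $e(T,R)\le3|R|$. Using Lemma \ref{degrees} for $X=R$ and $\theta=0.03$,
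\[
\sqrt{\frac rn}\sum_uz_u+\frac1n\sum_uz_u^2\le2\Gamma(R)+(0.09+o(1))|R|\le\frac{F'}4 .
\]
Since $(m-1)N-\|M\|^2\ge F'$, we conclude that
\[
\lambda-\lambda(G[K])\le\frac{(m-1)N}{\lambda-2}-\frac{F'}{2\lambda}.
\]
On the other hand, (F4) applied to $K_{m-1}\vee P_N$ gives
\[
\lambda-m+2\ge\frac{(m-1)N}{\lambda-2+2/N}\ge\frac{(m-1)N}{\lambda-2}-\frac{2(m-1)}{(\lambda-2)^2}.
\]
Together these show that
\[
\big(m-2-\lambda(G[K])\big)+\frac{F'}{2\lambda}=O(1/n).
\]
As $F'$ is a nonnegative integer and $\lambda=o(n)$, we have $F'=0$. If $K$ were not a clique, then $\lambda(G[K])\le\lambda(K_{m-1}-e)\le m-2-1/m$, which is also impossible.

Thus $G=K_{m-1}\vee H$. The graph $H$ has maximum degree at most $2$, and it has no cycle because $G$ has no $K_{m+2}$ minor. So $G$ is a subgraph of $K_{m-1}\vee P_{n-m+1}$, and the assumption on $\lambda$ forces equality.
\end{proof}

We turn to upper bounds on $\mu$. The next lemma compares closed walks before and after deleting a small set of vertices, an idea used for the multiplicity of the second eigenvalue by Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}. Here the entries are arbitrary, so the matrix must first be rescaled. We write $M[S]$ for a principal submatrix.

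\begin{lemma}\label{corank}
Let $M$ be a symmetric $n\times n$ matrix with nonpositive off-diagonal entries and at most one negative eigenvalue. Suppose that its indices are partitioned into $\nu\ge2k$ classes, and that $M[S]$ is positive definite whenever $S$ is a union of at most $2k$ classes. Then $M$ has corank at most $4n/k+2\exp(k\nu^k)$.
\end{lemma}

\begin{proof}
Let $S$ range over the $B=\binom\nu k$ unions of exactly $k$ classes. Let $Y_S$ be $M[S]^{-1}$, padded with zeros to size $n\times n$. The inverse of a positive definite matrix with nonpositive off-diagonal entries is entrywise nonnegative. So $Y=\sum_SY_S$ is positive definite and entrywise nonnegative. Let $\Lambda$ be the diagonal matrix with entries $\sqrt{Y_{ii}}$, and let $M'=\Lambda M\Lambda$. Then $M'$ has the same inertia and sign pattern as $M$, and
\begin{equation}\label{trace}
\sum_S\tr\big(M'[S]^{-1}\big)=\sum_S\sum_i\frac{(Y_S)_{ii}}{Y_{ii}}=n .
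\end{equation}

We claim that every eigenvalue of $M'$ is at least $-B$. We may assume that $M$ has a negative eigenvalue. Each $MY_S$ has nonpositive off-diagonal entries, and hence so does $MY$. This matrix is similar to $Y^{1/2}MY^{1/2}$, so its eigenvalues are real and the least of them, $-\theta$, is negative. By the Perron--Frobenius theorem there is a nonzero $y\ge0$ with $MYy=-\theta y$.

Put $x_S=Y_Sy$ and $x=\sum_Sx_S=Yy$. Then $x_S^TMx_S=y^TY_Sy$. Since $M[S\cup S']$ is positive definite,
\[
x_S^TMx_{S'}\ge-\tfrac12\big(y^TY_Sy+y^TY_{S'}y\big).
\]
Summing over $S$ and $S'$ gives $-\theta\,y^TYy=x^TMx\ge-B\,y^TYy$, so $\theta\le B$.

As $x^TMx<0$ and $M$ has only one negative eigenvalue, $M$ is positive semidefinite on $\{z:z^TMx=0\}$. Therefore, for every $z$,
\[
z^TMz\ge\frac{(z^TMx)^2}{x^TMx}=-\theta\,\frac{(z^Ty)^2}{y^TYy}.
\]
Take $z=\Lambda w$. Since $y$ and $Y$ are nonnegative, $(w^T\Lambda y)^2\le\|w\|^2\sum_iY_{ii}y_i^2\le\|w\|^2y^TYy$. Thus $w^TM'w\ge-B\|w\|^2$, as claimed.

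For a union $X$ of classes, let $\Psi(X)=\tr\exp(-kM'[X])$, and let $V$ be the whole index set. Write $M'=cI-A$ with $A$ entrywise nonnegative, and expand the exponential. This expresses $\Psi(X)$ as a sum over the closed walks in $X$, with nonnegative weights that do not depend on $X$. By \eqref{trace} and the inequality $e^{-kx}\le1/(kx)$ for $x>0$, the walks that meet at most $k$ classes have total weight at most $\sum_S\Psi(S)\le n/k$.

Form $X$ by deleting each class independently with probability $1/k$. A walk that meets more than $k$ classes survives with probability at most $1/e$. So
\[
\mathbb E\,\Psi(X)\le n/k+\Psi(V)/e.
\]
Suppose that $j$ indices are deleted. By interlacing, $\Psi(X)$ is at least $\Psi(V)$ minus the $j$ largest eigenvalues of $\exp(-kM')$. One of these is at most $e^{kB}$, and the rest are at most $1$. Hence
\[
\mathbb E\,\Psi(X)\ge\Psi(V)-e^{kB}-n/k.
\]
Thus $\Psi(V)\le4n/k+2e^{kB}$, and the corank of $M$ is at most $\Psi(V)$.
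\end{proof}

\begin{proof}[Proof of Theorem \ref{sublinear}]
Let $k=\lfloor c(\log\log n)^{1/3}\rfloor$, $j=2k+1$, $\nu=4^{j^2}$ and $h=\lceil\nu/j^2\rceil$. Here $c>0$ is a constant small enough that $\exp(k\nu^k)\le\sqrt n$.

Let $G_0$ be a random graph on $\nu$ vertices with edge probability $1/2$. Consider the event that $G_0$ has $h$ disjoint sets of at most $j$ vertices that are pairwise joined by edges. Its probability is at most
\[
(h+1)^\nu\exp\Big(-2^{-j^2}\binom h2\Big)=o(1).
\]
So we can fix $G_0$ such that neither $G_0$ nor $\overline{G_0}$ has such sets, and both have minimum degree at least $0.45\nu$.

Form $G$ by replacing each vertex of $G_0$ with a class of $\lfloor n/\nu\rfloor$ or $\lceil n/\nu\rceil$ vertices, and each edge with a complete bipartite graph. Then $G$ and $\overline G$ each have at least $n^2/5$ edges. We show that $\mu(G)=O(n/k)$. The argument ignores the edges inside the classes, so it applies to $\overline G$ as well.

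Let $M$ be a matrix attaining $\mu(G)$. Call a set of at most $j$ classes \emph{negative} if the corresponding principal submatrix has a negative eigenvalue. Two disjoint negative sets are joined by an edge of $G_0$, since otherwise $M$ would have two negative eigenvalues. So a maximal disjoint family of negative sets has fewer than $h$ members, and it covers at most $\nu/j$ classes. Delete these classes. This removes at most $n/k$ indices, lowers the corank by at most $n/k$, and leaves no negative set.

Let $S$ be a union of at most $2k$ remaining classes. Then $M[S]$ is positive semidefinite. Suppose it is singular. Taking absolute values in a null vector gives a nonzero $x\ge0$, supported on $S$, with $x^TMx=0$. By the minimum degree of $G_0$, some vertex $v$ in a remaining class outside $S$ is adjacent to the support of $x$. Then $(Mx)_v<0$, so adding a small positive entry at $v$ makes the quadratic form negative. This gives a negative set, a contradiction.

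Hence Lemma \ref{corank} applies to the remaining submatrix, and $\mu(G)\le5n/k+2\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CdV}(b)]
By Theorem \ref{sublinear}, for large $m$ there is a graph with $\mu\le m$ that has $N=\Theta(m(\log\log m)^{1/3})$ vertices and at least $N^2/5$ edges. Its spectral radius is at least $2N/5$. Add isolated vertices until the order is $n=\lfloor N^2/(10m)\rfloor$. Then $n=\Theta(m(\log\log m)^{2/3})$, and
\[
\lambda(K_{m-1}\vee P_{n-m+1})\le m+\sqrt{mn}<2N/5 .\qedhere
\]
\end{proof}

\end{document}
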